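\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[]{Hilbert's tenth problem for a number field reduces to one case of Lang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11U05; Secondary: 11G05, 11G35, 14G05}
\keywords{Hilbert's tenth problem, number fields, Lang's conjecture, B\"uchi's problem, undecidable}

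\begin{abstract}
Hilbert's tenth problem has a negative answer over totally real number fields. The existing arguments for the other number fields require a quantitative bound for heights, such as the $abc$ conjecture. We show that a qualitative hypothesis is enough. To each number field $K$ we attach an explicit variety of general type over $\Q$, and we prove that $\Z$ is Diophantine in $K$ unless the rational points of this variety are Zariski dense. B\"uchi's conjecture or the boundedness of ranks of elliptic curves can be used instead. The proof rests on an unconditional theorem: in a quadratic extension of number fields, the elements whose norm is a square form a Diophantine set. We also prove unconditionally that the maximal totally real subfield of any number field is Diophantine up to $O(B^\epsilon)$ elements of height at most $B$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

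\section{Introduction}

\subsection{Hilbert's tenth problem}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, no algorithm decides whether a polynomial equation has a solution in $\Z$. The same holds over every ring of integers, by work of Koymans and Pagano \cite{KP} and of Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. For a number field $K$ the corresponding question concerns the $K$-rational points of varieties. It has a negative answer as soon as $\Z$ is Diophantine in $K$.

Heights have been central to the progress on this question. Garcia-Fritz, Pasten and Vidaux \cite{GFPV} proved undecidability over $\Q$ when comparisons of heights are allowed along with the equations. In 2026, OpenAI \cite{OpenAI} gave a negative answer for $\Q$ itself, along lines anticipated by Pheidas \cite{Pheidas}. Diophantine definitions of $\Z$ in $\Q$ followed; see \cite{BB1} and the account in \cite{KPV}. Bhargava and Burungale \cite{BB2} then treated every totally real field. These proofs use modularity to bound the heights of points on twists of a fixed curve, polynomially in the conductor of the twist.

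For the remaining fields, starting with $\Q(i)$, the criteria in the literature assume a bound of this kind. Bhargava and Burungale \cite[Theorem B and Corollary 1.4]{BB2} showed that $\Z$ is Diophantine in $K$ if a polynomial height bound holds over $K$, and in particular under the $abc$ conjecture for $K$. Pasten and Vidaux \cite{PV} had obtained the latter implication under a hypothesis on ranks that covers all quadratic fields.

Here we show that no height bound is needed to pass from totally real fields to arbitrary number fields. It suffices to know that the rational points of one variety over $\Q$ are not Zariski dense. Lang's conjecture predicts this for every variety of general type of positive dimension.

\subsection{Norms that are squares}
Let $L/F$ be a quadratic extension of number fields. For a finite list ${\bf f}=(f_1,\dots,f_r)$ of polynomials in $F[x]$, put
$$
D_{L/F}({\bf f})=\{T\in L : \Nm_{L/F}(f_j(T))\mbox{ is a square in $F$ for }j=1,\dots,r\}.
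$$
We count $0$ as a square, so this set contains $F$. A subset of $L$ will be called \emph{degenerate} if it is not Zariski dense in the $\Q$-vector space $L$. This means that some non-zero polynomial in the coordinates with respect to a $\Q$-basis vanishes on it.

One expects $D_{L/F}({\bf f})$ to be degenerate for most ${\bf f}$. As an example, if $L/F=\Q(i)/\Q$ and ${\bf f}=(x^6+1)$, then $a+bi$ belongs to $D_{L/F}({\bf f})$ exactly when $(a,b)$ lifts to a rational point of the surface of general type
\begin{equation}\label{EqnGauss}
y^2=(a^2+b^2)^6+2(a^6-15a^4b^2+15a^2b^4-b^6)+1.
\end{equation}
More generally, for a number field $M$ with $\Q$-basis $\theta_1,\dots,\theta_n$, we consider the variety over $\Q$
$$
X_M:\quad y^2=\Nm_{M/\Q}\left((t_1\theta_1+\dots+t_n\theta_n)^6+1\right).
$$
It is of general type by Lemma \ref{LemmaGeneral}.

The list ${\bf f}=(x+1,\dots,x+r)$ leads to another familiar question. \emph{B\"uchi's conjecture} for $F$ asserts that there is an $r$ such that every monic quadratic polynomial over $F$ with square values at $1,\dots,r$ is the square of a linear polynomial. Vojta \cite{Vojta} deduced it from Lang's conjecture for surfaces. Its traditional role in logic is to sharpen an undecidability theorem that is already known, by reducing to diagonal quadratic equations. We will use it to carry undecidability to a larger field.

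\subsection{Undecidability}
Our first result is unconditional.

\begin{theorem}[Definability]\label{ThmMain1}
For every quadratic extension $L/F$ of number fields, the set
$$
G_{L/F}=\{x\in L : \Nm_{L/F}(x)\mbox{ is a square in }F\}
$$
is Diophantine in $L$. Hence so is every set $D_{L/F}({\bf f})$.
\end{theorem}

Note that the defining equations are over $L$. They have no access to the subfield $F$ or to the conjugation of $L/F$.

Now let $K$ be a number field that is not totally real. Let $M\subseteq\C$ be its Galois closure over $\Q$ and put $F=M\cap\R$, so that $M/F$ is quadratic.

\begin{theorem}[Undecidability]\label{ThmMain2}
Suppose that $D_{M/F}({\bf f})$ is degenerate for at least one list ${\bf f}$. Then $\Z$ is Diophantine in $K$, and no algorithm decides whether a polynomial with integer coefficients has a zero over $K$.
\end{theorem}

\begin{corollary}[Sufficient conditions]\label{CoroMain}
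Each one of the following statements implies the hypothesis of Theorem \ref{ThmMain2}, and hence that $\Z$ is Diophantine in $K$:
\begin{itemize}
\item[(i)] $X_M(\Q)$ is not Zariski dense in $X_M$;
\item[(ii)] B\"uchi's conjecture holds for $F$;
\item[(iii)] the ranks of elliptic curves over $F$ are bounded;
\item[(iv)] the $abc$ conjecture holds for $M$.
\end{itemize}
\end{corollary}

By (i), Lang's conjecture over $\Q$ alone gives a negative answer to Hilbert's tenth problem over all number fields. By (iv), the hypothesis of Theorem \ref{ThmMain2} is no stronger than the $abc$ conjecture for number fields. For imaginary quadratic fields we have $F=\Q$. Thus an algorithm for Hilbert's tenth problem over $\Q(i)$ would force the surface \eqref{EqnGauss} to have Zariski dense rational points, and would force elliptic curves over $\Q$ to have unbounded rank.

Without any hypothesis we can show that very few elements escape our definition. Let $h$ be the absolute logarithmic Weil height, let $H=e^h$, and let $K^+$ be the maximal totally real subfield of $K$.

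\begin{theorem}[Approximate definability]\label{ThmMain3}
For every number field $K$ and every $\epsilon>0$ there is a Diophantine set $D\subseteq K$ containing $K^+$ such that
$$
\#\{T\in D-K^+ : H(T)\le B\}=O(B^\epsilon)\quad\mbox{ as }B\to\infty.
$$
\end{theorem}

We do not prove that any set $D_{M/F}({\bf f})$ is degenerate, so this article falls short of an unconditional solution for all number fields. A formalized proof of the $abc$ conjecture over number fields has been announced \cite{AAC}. We have not examined it and we do not use it. Granting it, the conclusion of Theorem \ref{ThmMain2} holds for every $K$, either by \cite[Corollary 1.4]{BB2} or by item (iv) above.

The idea behind Theorem \ref{ThmMain1} is the following. An elliptic curve with the same positive rank over $F$ and $L$ provides a Diophantine subset $A$ of $F$. This set is very sparse, and we have no control on the prime factors of its elements. However, given $x\in F^\times$, we can choose two elements of $A$ whose \emph{common} primes of odd order are precisely the primes of odd order of $x$. The even-poles predicate allows us to certify this coincidence by equations. For an arbitrary $x\in L^\times$, such a certificate shows that the divisor of $x$ is Galois invariant modulo $2$.

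%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background}

\subsection{Diophantine sets}\label{SecDioph}
Let $K$ be a number field. A subset of $K^m$ is Diophantine in $K$ if it is a projection of the set of $K$-solutions of a finite system of polynomial equations over $K$. Finite unions, finite intersections and the relation $\ne$ may be used freely in such definitions. We need three standard facts; see \cite{Shl}.
\begin{itemize}
\item[(a)] If $M/K$ is finite and $D\subseteq M$ is Diophantine in $M$, then $D\cap K$ is Diophantine in $K$. One writes the equations in a $K$-basis of $M$.
\item[(b)] If a subfield $K_0$ is Diophantine in $K$, then every Diophantine subset of $K_0$ is Diophantine in $K$.
\item[(c)] For each prime $\pfrak$ of $K$, the valuation ring $\{x\in K: v_\pfrak(x)\ge 0\}$ is Diophantine in $K$ \cite[Chapter 4]{Shl}.
\end{itemize}
Primes are always non-archimedean, and $v_\pfrak$ has value group $\Z$, with $v_\pfrak(0)=\infty$. We write $O_K$ for the ring of integers and $\Nm\dfrak$ for the absolute norm of an ideal $\dfrak$.

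\subsection{Even poles and totally real fields}
We use two results of Bhargava and Burungale. The first is their version, over arbitrary number fields, of the predicate proposed by Pheidas \cite{Pheidas} and constructed over $\Q$ in \cite{OpenAI}. See \cite[\S1.3 and Lemma A.3]{BB2}.

\begin{proposition}[Even poles]\label{PropPhi}
For every number field $L$ there are a Diophantine set $\Phi\subseteq L$ and a finite set $S_0$ of primes of $L$ such that:
\begin{itemize}
\item[(i)] $O_L\subseteq\Phi$;
\item[(ii)] if $x\in\Phi$ and $\pfrak\notin S_0$, then $v_\pfrak(x)$ is not a negative odd integer.
\end{itemize}
\end{proposition}

The second is \cite[Theorem A]{BB2}. It enters only in the proof of Theorem \ref{ThmMain2}.

\begin{proposition}[Totally real fields]\label{PropReal}
The set $\Z$ is Diophantine in every totally real number field.
\end{proposition}

\subsection{Elliptic curves and abelian surfaces}
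The next theorem is due to Zywina \cite{Zywina}. It refines the rank stability results of \cite{KP,ABHS}.

\begin{proposition}[Rank stability]\label{PropRank}
For every quadratic extension $L/F$ of number fields there is an elliptic curve $E$ over $F$ with $\rank E(F)=\rank E(L)=1$.
\end{proposition}

In Section \ref{SecExceptional} we also need a special case of the uniform Mordell--Lang theorem of Gao, Ge and K\"uhne \cite{GGK}.

\begin{proposition}[Uniform Mordell--Lang]\label{PropML}
There is an absolute constant $c_0>1$ with the following property. Let $J$ be a principally polarized abelian surface over $\overline{\Q}$. Let $W\subseteq J$ be an irreducible curve of geometric genus at least $2$ and degree at most $4$. Then every subgroup of $J(\overline{\Q})$ of finite rank $\rho$ contains at most $c_0^{1+\rho}$ points of $W$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

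\section{Preliminary results}

From now on $L/F$ is a quadratic extension of number fields with non-trivial automorphism $\sigma$, and $\omega_1,\dots,\omega_d$ is a $\Q$-basis of $F$. A subset of $L$ is a \emph{neighbourhood of $0$} if it contains
$$
\{\gamma\in L : v_\pfrak(\gamma)\ge e\mbox{ for all }\pfrak\in\Sigma\}
$$
for some integer $e$ and some finite set of primes $\Sigma$. Nothing is required at the primes outside $\Sigma$. A finite intersection of neighbourhoods of $0$ is again one.

\subsection{A dense subset of the subfield}
The following construction is a standard use of the formal group; compare \cite{Poonen}.

\begin{lemma}[Approximation]\label{LemmaApprox}
There is a set $A\subseteq F^\times$, Diophantine in $L$, with the following property. For every $x\in F^\times$ and every neighbourhood $V$ of $0$, there is $u\in A$ with $u/x-1\in V$.
\end{lemma}

\begin{proof}
Take $E$ as in Proposition \ref{PropRank}, with an equation $Y^2=X^3+a_4X+a_6$ over $O_F$. The group $E(F)$ has finite index in $E(L)$. Let $m\ge1$ be a multiple of this index and of the order of the torsion subgroup of $E(L)$. Then $\Gamma=[m]E(L)$ is an infinite torsion-free subgroup of $E(F)$, and its affine points form a Diophantine subset of $L^2$. Let $z=-X/Y$ be the usual local parameter at the neutral element $O$. The sets
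$$
U=\{0\}\cup\left\{\frac{z(Q')}{z(Q)} : Q,Q'\in\Gamma-\{O\},\ z(Q)\ne0\right\}
$$
and
$$
A=\left\{\frac{u_1\omega_1+\dots+u_d\omega_d}{u_0} : u_0,\dots,u_d\in U,\ u_0\ne0\right\}-\{0\}
$$
are Diophantine in $L$ and contained in $F$.

Fix $P\in\Gamma-\{O\}$ and put $Q_k=[k!]P$. For every prime $\pfrak$ the group $E(L_\pfrak)$ is profinite, so $Q_k\to O$ in it. As $Q_k\ne O$, we have $z(Q_k)\neq0$ for large $k$, and $z(Q_k)\to0$. For an integer $\nu\ne0$, multiplication by $\nu$ is given near $O$ by a convergent series $\nu z+O(z^2)$; see \cite[Chapters IV and VII]{Silverman}. Therefore
$$
\frac{z([\nu]Q_k)}{z(Q_k)}\longrightarrow \nu\quad\mbox{ in $L_\pfrak$, for every }\pfrak.
$$
Thus every integer is the limit of a sequence in $U$, and the same sequence works for all $\pfrak$. Write $x=(\nu_1\omega_1+\dots+\nu_d\omega_d)/\nu_0$ with integers $\nu_i$. We obtain a sequence in $A$ that converges to $x$ in every $L_\pfrak$. A sufficiently late term is the required $u$.
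\end{proof}

\subsection{Vanishing at the primes of odd order}
Let $\Phi$ and $S_0$ be as in Proposition \ref{PropPhi}. For $x\in L^\times$ define
$$
I(x)=\left\{\frac{xab}{1-xa'b'} : a,b,a',b'\in L,\quad xa^2,\ xb^2,\ xa'^2,\ xb'^2\in\Phi,\quad xa'b'\ne1\right\}.
$$
The relation $\gamma\in I(x)$ is Diophantine in the pair $(x,\gamma)$. Applying $\Phi$ to $xa^2$ in order to bound valuations is a device taken from \cite[\S7]{KPV}, where it is traced back to Pheidas.

\begin{lemma}[The sets $I(x)$]\label{LemmaI}
Let $x\in L^\times$.
\begin{itemize}
\item[(i)] If $\pfrak\notin S_0$ and $v_\pfrak(x)$ is odd, then $v_\pfrak(\gamma)>0$ for all $\gamma\in I(x)$.
\item[(ii)] The set $I(x)$ is a neighbourhood of $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $a\ne0$ and $xa^2\in\Phi$. The integer $v_\pfrak(xa^2)$ is odd, so it is positive by Proposition \ref{PropPhi}. Hence, for $a,b,a',b'$ as in the definition of $I(x)$, we have
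$$
2v_\pfrak(xab)=v_\pfrak(xa^2)+v_\pfrak(xb^2)>0.
$$
This also holds if $ab=0$. Likewise $v_\pfrak(xa'b')>0$. So the numerator of $\gamma$ has positive valuation and its denominator is a unit at $\pfrak$.

(ii) Choose a non-zero integer $s$ with $\xi=xs^2\in O_L$. We claim that $I(x)$ contains every $\gamma$ such that $v_\pfrak(\gamma)\ge v_\pfrak(\xi)$ for all $\pfrak\mid\xi$. For such a $\gamma$, the non-zero ideal $\{\delta\in O_L : \delta\gamma/\xi\in O_L\}$ is coprime to $\xi$. It therefore contains a non-zero element of the form $\delta=1-\xi\beta$ with $\beta\in O_L$. Put $\alpha=\delta\gamma/\xi\in O_L$ and
$$
a=s\alpha,\qquad a'=s\beta,\qquad b=b'=s.
$$
Then $xa^2=\xi\alpha^2$, $xa'^2=\xi\beta^2$ and $xb^2=xb'^2=\xi$ all lie in $O_L\subseteq\Phi$. Finally, $xab=\delta\gamma$ and $1-xa'b'=\delta\ne0$.
\end{proof}

\subsection{A finite set of primes}\label{SecS}
The classes in $F^\times/F^{\times2}$ with even valuation at every prime form a finite group. Each non-trivial class fails to be a square at some prime of $F$. We can therefore fix a finite set $S_F$ of primes of $F$ such that
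\begin{equation}\label{EqnS}
\begin{gathered}
\mbox{if $c\in F^\times$ has even valuation outside $S_F$ and is a local square at each prime of $S_F$,}\\
\mbox{then $c$ is a square in $F$.}
\end{gathered}
\end{equation}
This property persists when $S_F$ is enlarged. We arrange that $S_F$ contains the primes below $S_0$ and the primes that ramify in $L$. Let $S$ be the set of primes of $L$ above $S_F$, and put
$$
V_S=\{\gamma\in L : v_\pfrak(\gamma)>v_\pfrak(4)\mbox{ for all }\pfrak\in S\}.
$$
This is a neighbourhood of $0$. It is Diophantine by Section \ref{SecDioph}(c).

\begin{lemma}[Local squares]\label{LemmaLocal}
If $\gamma\in V_S$, then $\Nm_{L/F}(1+\gamma)$ is a square in the completion of $F$ at each prime of $S_F$.
\end{lemma}

\begin{proof}
The set $V_S$ is stable under sums, products and $\sigma$. Hence $\Nm_{L/F}(1+\gamma)-1=\gamma+\sigma(\gamma)+\gamma\sigma(\gamma)$ lies in $V_S\cap F$. Its valuation exceeds that of $4$ at each prime of $S_F$, and Hensel's lemma applies.
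\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Definition of the integers}

\subsection{Galois invariance modulo squares}
Let $G_0$ be the set of $x\in L^\times$ for which there are $u_1,u_2\in A$ with
\begin{equation}\label{EqnG}
\frac{u_1}{x}-1\in I(x)\cap V_S\qquad\mbox{and}\qquad\frac{u_2}{x}-1\in I(x)\cap I(u_1).
\end{equation}
The set $G_0$ is Diophantine in $L$.

\begin{lemma}[The two approximations]\label{LemmaKey}
We have $F^\times\subseteq G_0\subseteq G_{L/F}$.
\end{lemma}

\begin{proof}
Let $x\in F^\times$. By Lemma \ref{LemmaI}(ii), the set $I(x)\cap V_S$ is a neighbourhood of $0$, so Lemma \ref{LemmaApprox} provides $u_1$. Once $u_1$ is fixed, the set $I(x)\cap I(u_1)$ is also a neighbourhood of $0$, and the same lemma provides $u_2$. Thus $x\in G_0$.

Now let $x\in G_0$, with $u_1,u_2$ as in \eqref{EqnG}. We claim that for every prime $\pfrak\notin S$,
\begin{equation}\label{EqnParity}
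v_\pfrak(x)\mbox{ is odd}\quad\Longleftrightarrow\quad v_\pfrak(u_1)\mbox{ and }v_\pfrak(u_2)\mbox{ are both odd}.
\end{equation}
Suppose that $v_\pfrak(x)$ is odd. Lemma \ref{LemmaI}(i) for $I(x)$ shows that $u_1/x$ and $u_2/x$ are units at $\pfrak$. Hence both valuations on the right equal $v_\pfrak(x)$. Conversely, suppose that both are odd. Since $v_\pfrak(u_1)$ is odd, Lemma \ref{LemmaI}(i) for $I(u_1)$ shows that $u_2/x$ is a unit at $\pfrak$. Hence $v_\pfrak(x)=v_\pfrak(u_2)$ is odd. This proves \eqref{EqnParity}.

Because $u_1,u_2\in F$, the right side of \eqref{EqnParity} does not change when $\pfrak$ is replaced by $\sigma(\pfrak)$. The set $S$ is stable under $\sigma$. It follows that
$$
v_\pfrak(\Nm_{L/F}(x))=v_\pfrak(x)+v_{\sigma(\pfrak)}(x)
$$
is even for all $\pfrak\notin S$. These primes are unramified over $F$, so $\Nm_{L/F}(x)$ has even valuation at every prime of $F$ outside $S_F$.

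Finally, $u_1/x=1+\gamma$ with $\gamma\in V_S$, which gives $\Nm_{L/F}(x)=u_1^2/\Nm_{L/F}(1+\gamma)$. By Lemma \ref{LemmaLocal} this is a local square at each prime of $S_F$. By \eqref{EqnS} it is a square in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain1}]
We show that $G_{L/F}=\{w^2x : w\in L,\ x\in G_0\}$. The right side is contained in the left side by Lemma \ref{LemmaKey}, and both sides contain $0$. Let $y\in L^\times$ satisfy $\Nm_{L/F}(y)=c^2$ with $c\in F^\times$. By Hilbert's Theorem 90 there is $w\in L^\times$ with $y/c=w/\sigma(w)$. Then
$$
y=w^2\cdot\frac{c}{\Nm_{L/F}(w)},
$$
and the second factor lies in $F^\times\subseteq G_0$. So $G_{L/F}$ is Diophantine. The set $D_{L/F}({\bf f})$ is defined by the conditions $f_j(T)\in G_{L/F}$, so it is Diophantine too.
\end{proof}

\subsection{From a degenerate set to the subfield}
We need no information about the equation that a degenerate set satisfies.

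\begin{lemma}[Recovering the subfield]\label{LemmaGrid}
Let $D\subseteq L$ be a degenerate Diophantine set that contains $F$. Then $F$ is Diophantine in $L$.
\end{lemma}

\begin{proof}
Let $R:L\to\Q$ be a non-zero polynomial function that vanishes on $D$, and let $e$ be its degree. Put
$$
\Lambda=\{\nu_1\omega_1+\dots+\nu_d\omega_d : \nu_i\in\{0,1,\dots,e\}\}\subseteq F.
$$
The set
$$
D'=\{T\in L : uT+v\in D\mbox{ for all }u,v\in\Lambda\}
$$
is Diophantine, since $\Lambda$ is finite, and it contains $F$.

Suppose that $T\in D'-F$. The map $(u,v)\mapsto uT+v$ is then an isomorphism of $\Q$-vector spaces $F^2\to L$. Hence $R(uT+v)$ is a non-zero polynomial of degree $e$ in the $2d$ coordinates of $(u,v)$. But it vanishes on $\{0,\dots,e\}^{2d}$, which is impossible. Therefore $D'=F$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{ThmMain2}]
By Theorem \ref{ThmMain1} and Lemma \ref{LemmaGrid}, the field $F=M\cap\R$ is Diophantine in $M$. Let $\tau\in\mathrm{Gal}(M/\Q)$. Applying $\tau$ to the coefficients of a definition of $F$ gives a definition of $\tau(F)$. An element of $M$ is totally real if and only if it lies in every $\tau(F)$. Hence
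$$
M^+=\bigcap_{\tau}\tau(F)
$$
is Diophantine in $M$. By Proposition \ref{PropReal} and Section \ref{SecDioph}(b), the set $\Z$ is Diophantine in $M$. By Section \ref{SecDioph}(a), it is Diophantine in $K$.

The definition can be taken with integer coefficients. To see this, replace a primitive element of $K$ by a new variable subject to its minimal polynomial, and clear denominators. The resulting system defines the union of the images of $\Z$ under the automorphisms of $K$, which is $\Z$. A system of equations can be merged into a single one by iterating a binary quadratic form over $\Z$ that is anisotropic over $K$. Undecidability now follows from \cite{DPR,Mat}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The exceptional elements}\label{SecExceptional}

\subsection{A variety of general type}

\begin{lemma}[Geometry of $X_M$]\label{LemmaGeneral}
For every number field $M$, the variety $X_M$ is geometrically irreducible and of general type.
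\end{lemma}

\begin{proof}
Let $n=[M:\Q]$. After a linear change of variables over $\overline{\Q}$, the equation of $X_M$ becomes $y^2=\prod_{i=1}^n(x_i^6+1)$. The right side is not a square, so $X_M$ is geometrically irreducible.

Let $C$ be the smooth projective curve of genus $2$ given by $y^2=x^6+1$. Setting $y=y_1\cdots y_n$ defines a dominant, generically finite rational map from $C^n$ to $X_M$. The forms
$$
x_1^{e_1}\cdots x_n^{e_n}\,\frac{dx_1\wedge\dots\wedge dx_n}{y},\qquad e_i\in\{0,1\},
$$
pull back to regular forms on $C^n$. Taking traces, we see that they are regular on any smooth projective model of $X_M$. Their ratios include $x_1,\dots,x_n$, so the canonical map of this model is generically finite.
\end{proof}

\subsection{Zeros of odd order}
We return to an arbitrary quadratic extension $L/F$, and write $n=[L:\Q]$ and
$$
D_r=D_{L/F}(x+1,\dots,x+r).
$$
For $T\in L-F$ and $1\le i\le r$, let $\dfrak_i(T)$ be the product of the primes $\pfrak\nmid r!$ of $L$ at which $v_\pfrak(T+i)$ is positive and odd. These $r$ ideals are pairwise coprime. Recall that for $x\in L^\times$ we have $h(x)=h(1/x)$ and
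\begin{equation}\label{EqnHeight}
\sum_{\pfrak}\max\{0,v_\pfrak(x)\}\log\Nm\pfrak\le n\,h(x).
\end{equation}
The point of the next bound is that it does not depend on $r$.

\begin{lemma}[Few zeros of odd order]\label{LemmaOdd}
If $T\in D_r-F$, then
$$
\sum_{i=1}^r\log\Nm\dfrak_i(T)\le n\,(3h(T)+\log2).
$$
\end{lemma}

\begin{proof}
Let $\pfrak\mid\dfrak_i(T)$. Since $(T+i)(\sigma(T)+i)$ is a non-zero square, $v_\pfrak(\sigma(T)+i)$ is odd. If it is negative, then $\pfrak$ is a zero of $1/\sigma(T)$. If it is positive, then $\pfrak$ is a zero of the non-zero element $T-\sigma(T)$. These two elements have heights at most $h(T)$ and $2h(T)+\log2$, respectively. Now apply \eqref{EqnHeight} to both.
\end{proof}

\subsection{The sufficient conditions}
In item (iii) we use an idea of Garcia-Fritz and Pasten \cite{GFP}: a long arithmetic progression of abscissas on an elliptic curve forces its rank to be large.

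\begin{proof}[Proof of Corollary \ref{CoroMain}]
Take $L=M$. The union of $F$ with any finite set is degenerate, because $F$ is a proper $\Q$-subspace of $M$. For $T\in M-F$ put
$$
q_T(x)=(x+T)(x+\sigma(T))\in F[x].
$$
Its roots are distinct and non-zero, and $q_T(a)=\Nm_{M/F}(T+a)$ for all $a\in F$.

(i) The projection $X_M\to\A^n$ to the coordinates $t_i$ is finite, and $X_M$ is irreducible. So if $X_M(\Q)$ is not Zariski dense, its image in $\Q^n\simeq M$ is degenerate. This image contains $D_{M/F}(x^6+1)$, because $\Nm_{M/\Q}=\Nm_{F/\Q}\circ\Nm_{M/F}$.

(ii) Let $r$ be as in B\"uchi's conjecture. If $T\in D_r-F$, then $q_T$ has square values at $1,\dots,r$ and is not a square. This is excluded, so $D_r=F$.

(iii) Let ${\bf f}=(x+1^2,x+2^2,\dots,x+r^2)$, and suppose that $T\in D_{M/F}({\bf f})-F$. The quartic $q_T(x^2)$ is monic and squarefree. Hence the smooth projective model $E$ of $y^2=q_T(x^2)$ is an elliptic curve over $F$, with a point at infinity as origin. It has points $P_1,\dots,P_r\in E(F)$ with $x(P_i)=i$. Consider
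$$
W=\{(P,P')\in E\times E : x(P')=x(P)+1\}.
$$
This is the fibre product of two double covers of $\Pro^1$. Their branch loci are two sets of four points of $\A^1$ that differ by a non-zero translation, so they are distinct. Thus $W$ is geometrically irreducible, and its normalization is a $(\Z/2\Z)^2$-cover of $\Pro^1$ with $k\ge5$ branch points. By the Riemann--Hurwitz formula its genus is $k-3\ge2$.

Both projections $W\to E$ have degree $2$, so $W$ has degree $4$ for the product polarization. It contains the $r-1$ points $(P_i,P_{i+1})$ of $E(F)^2$. Proposition \ref{PropML} gives
$$
r-1\le c_0^{1+2\rank E(F)}.
$$
If ranks over $F$ are bounded, this fails for large $r$. For such $r$ we get $D_{M/F}({\bf f})=F$.

(iv) By an argument of Elkies using Belyi maps (see \cite{Elkies} and \cite[\S14.4]{BG}), the $abc$ conjecture for $M$ implies the following. For each $r$ and each $\epsilon>0$,
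$$
(r-2-\epsilon)\,n\,h(T)\le\sum_{i=1}^r\ \sum_{v_\pfrak(T+i)>0}\log\Nm\pfrak+O(1)\qquad\mbox{for }T\in M-\{-1,\dots,-r\}.
$$
Let $T\in D_r-F$. A positive even integer $v$ satisfies $1\le v/2$, and a positive odd one satisfies $1\le v/2+1/2$. So by \eqref{EqnHeight} the $i$-th inner sum is at most
$$
\tfrac12\,n\,h(T)+\tfrac12\log\Nm\dfrak_i(T)+O(1).
$$
Take $r=8$ and $\epsilon=1/4$. By Lemma \ref{LemmaOdd} we obtain
$$
\tfrac{23}{4}\,h(T)\le4h(T)+\tfrac32\,h(T)+O(1).
$$
Hence $h(T)$ is bounded, and $D_8-F$ is finite by Northcott's theorem.
\end{proof}

\subsection{Counting}
The same lemma yields an unconditional estimate.

\begin{proposition}[Sparseness]\label{PropCount}
Let $s\ge1$ be an integer and let $r=6s$. Then
$$
\#\{T\in D_r-F : H(T)\le B\}=O(B^{6n/s}),
$$
where the implied constant depends only on $L$ and $s$.
\end{proposition}

\begin{proof}
Divide $\{1,\dots,r\}$ into $s$ blocks of six elements. Let $T\in D_r-F$ with $H(T)\le B$. By Lemma \ref{LemmaOdd} there is a block $\mathcal{B}$ for which the ideal $\dfrak=\prod_{i\in\mathcal{B}}\dfrak_i(T)$ satisfies
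$$
\Nm\dfrak\le Y:=(2B^3)^{n/s}.
$$
There are $O(Y)$ possibilities for the pair $(\mathcal{B},\dfrak)$. We fix one of them and count the corresponding $T$.

Put $g(x)=\prod_{i\in\mathcal{B}}(x+i)$ and let $\pfrak\nmid r!$. If $v_\pfrak(T)<0$, then $v_\pfrak(g(T))=6v_\pfrak(T)$ is even. Otherwise at most one factor of $g(T)$ is a non-unit at $\pfrak$. So $v_\pfrak(g(T))$ is odd exactly when $\pfrak\mid\dfrak$. The classes in $L^\times/L^{\times2}$ with even valuation at all $\pfrak\nmid r!$ form a finite group. Hence there are $O(1)$ possibilities for the square class of $g(T)$.

Fix one of these classes and a representative $c$. Then $T$ is the abscissa of an $L$-rational point of the curve of genus $2$
$$
C_c:\quad cy^2=g(x).
$$
Its Jacobian $J_c$ has good reduction outside the primes dividing $r!\,\dfrak$, and all of $J_c[2]$ is $L$-rational. By $2$-descent, $J_c(L)/2J_c(L)$ embeds in the fourth power of the group of square classes with even valuation outside those primes. Writing $\omega(\dfrak)$ for the number of prime factors of $\dfrak$, we get
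$$
\rank J_c(L)\le4\,\omega(\dfrak)+O(1).
$$
An $L$-rational point of $C_c$ embeds this curve in $J_c$ with degree $2$. By Proposition \ref{PropML},
$$
\#C_c(L)=O\big(c_0^{4\omega(\dfrak)}\big)=O(\Nm\dfrak)=O(Y),
$$
where the second equality holds because only finitely many primes have norm less than $c_0^4$. Altogether there are $O(Y^2)=O(B^{6n/s})$ elements $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain3}]
If $K$ is totally real, take $D=K$. Otherwise let $M$ and $F$ be as in Theorem \ref{ThmMain2}, and let $n=[M:\Q]$. Choose an integer $s\ge6n/\epsilon$ and form the set $D_{6s}$ for the extension $M/F$. Put
$$
D=K\cap\bigcap_{\tau\in\mathrm{Gal}(M/\Q)}\tau(D_{6s}).
$$
This set is Diophantine in $K$ by Theorem \ref{ThmMain1} and Section \ref{SecDioph}(a). It contains $K\cap M^+=K^+$. Every element of $D-K^+$ lies in $\tau(D_{6s}-F)$ for some $\tau$. Since $H$ is Galois invariant, the result follows from Proposition \ref{PropCount}.
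\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Acknowledgments}

The starting point of this work was the use of heights in \cite{GFPV}. The overall plan is modelled on the one used for rings of integers: descend through quadratic extensions by rank stability, then intersect the fixed fields of the complex conjugations. See \cite{DL,Poonen,MRS}.

\end{document}
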